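\documentclass{amsart}
\usepackage{enumerate,amssymb,amsmath}

\newcommand\bfu{\mathbf{u}}
\newcommand\bfv{\mathbf{v}}
\newcommand\bfz{\mathbf{z}}
\newcommand\bfn{\mathbf{n}}
\newcommand\bfr{\mathbf{r}}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\Rot{rot}
\DeclareMathOperator\Curl{\mathbf{curl}}
\DeclareMathOperator\Exp{Exp}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\newcommand\RE{\mathbb{R}}
\newcommand\V{\mathbf{V}}
\newcommand\Vh{\mathbf{V}_h}
\newcommand\Kh{\mathbf{K}_h}
\newcommand\A{\mathcal{A}}
\newcommand\En{\mathcal{E}}
\newcommand\mC{\mathsf{C}}
\newcommand\mD{\mathsf{D}}
\newcommand\mM{\mathsf{M}}
\newcommand\mR{\mathsf{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[Non-stabilized VEM in non-convex cavities]{On the second order convergence of a non-stabilized virtual element method in non-convex cavities}
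\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the lowest order virtual element method for the acoustic vibration problem, used without stabilization, approximates every eigenvalue with order two, even when the eigenfunction is singular. No mesh grading, singular function or tuned parameter is needed. On any Lipschitz union of boxes in two or three dimensions, and for any tensor product mesh, the error of the $n$-th eigenvalue is at most $C\lambda_n^2h^2$ as long as $\lambda_nh^2$ is small. Order two also holds on any polygon, for quadrilateral meshes that form parallelogram lattices near the reentrant corners. On such meshes of a non-convex polygon, every admissible stabilization destroys this order.
\end{abstract}

\keywords{Eigenvalue problem; Virtual element method; Stabilization; Reentrant corners and edges; Superconvergence}
\subjclass[2020]{65N25; 65N30; 65N15}
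\maketitle

\section{Introduction}

This paper deals with the lowest order version of the virtual element method (VEM) proposed in~\cite{BMRR} for the vibrations of an acoustic fluid in a rigid cavity.

Stabilization parameters can generate spurious modes in eigenvalue computations~\cite{Calcolo}, and much recent work asks whether one can do without them. One approach modifies the scheme~\cite{Berrone,Meng,Xu}. Another keeps the standard spaces and drops the stabilization of the mass matrix. This was justified by Alzaben, Boffi, Dedner and Gastaldi~\cite{ABDG} for the acoustic problem on lowest order triangles, and later in~\cite{BGG} for the Laplace eigenproblem with elements of degree one and two. The goal of these works is to recover without stabilization the convergence of the stabilized scheme.

A computation in~\cite[Section~7.2]{ABDG} suggests that more is true. On the L-shaped domain with a uniform mesh of squares, the first eigenvalue of the non-stabilized scheme converges with order $2$, although the regularity of the eigenfunction only accounts for order $4/3$. The authors checked this with two codes and left it unexplained. They also left open the convergence on quadrilaterals itself. The loss of accuracy at reentrant corners is normally cured by mesh grading~\cite{BKP,AN}, by adding singular functions~\cite{FGW}, or by energy corrections with parameters tuned to each corner~\cite{ERW,HPW}. Each of these remedies uses some knowledge of the singularity.

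Our aim is to show that the phenomenon is general and that it depends on the absence of stabilization. We prove the following results.
\begin{enumerate}[(1)]
\item Let $\Omega$ be a Lipschitz union of boxes in two or three dimensions, such as the L-shaped domain or the Fichera corner. On every tensor product mesh, with no condition on the aspect ratios, the non-stabilized scheme satisfies
\[
|\lambda_{n,h}-\lambda_n|\le C\lambda_n^2h^2\qquad\text{whenever }\lambda_nh^2\le c,
\]
where $C$ and $c$ depend only on $\Omega$ (Theorem~\ref{th:tensor}). This estimate cannot be improved even in a cube.
\item On every polygon, all eigenvalues converge with order two on meshes of convex quadrilaterals that form parallelogram lattices near the reentrant corners (Theorem~\ref{th:polygon}). Every polygon has quasi-uniform meshes of this kind.
\item On the same meshes, any admissible stabilization produces an error of at least $ch^{2\pi/\omega}$ when an eigenfunction is singular at a corner of angle $\omega>\pi$ (Theorem~\ref{th:stab}).
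\end{enumerate}

The proof of the first result starts from a one-dimensional fact due to Guddati and coworkers~\cite{GL,GDV}: linear elements with midpoint integration have the exact impedance, and only approximate the propagation factor. We deduce that the discrete spectrum lies between the spectra of two \emph{continuous} problems, which differ from the exact one by layers of strength $h^2$. The proofs of the other two results use the nonconforming functions of Park and Sheen~\cite{PS} and a discrete holomorphic version of $z^{\pi/\omega}$. The construction of such functions as integrals of discrete exponentials is borrowed from discrete complex analysis~\cite{Duffin,Kenyon,BMS,BG}.

Section~\ref{sec:prelim} collects notation and known tools. Sections~\ref{sec:cont} and~\ref{sec:vem} describe the continuous and discrete problems. Tensor product meshes are treated in Section~\ref{sec:tensor}, general polygons in Section~\ref{sec:polygon}, and stabilized schemes in Section~\ref{sec:stab}. In Section~\ref{sec:num} we compare the theory with the computations of~\cite{ABDG}.

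\section{Function spaces and preliminaries}\label{sec:prelim}

The domain $\Omega\subset\RE^d$, $d=2,3$, is a bounded connected polygon or polyhedron whose boundary is locally a Lipschitz graph. We write $\|\cdot\|_{s,D}$ for the norm of $H^s(D)$ and $(\cdot,\cdot)_D$ for the $L^2(D)$ product, and we omit $D=\Omega$. The functions of $L^2(\Omega)$ with zero mean form $L^2_0$. We set
\[
\V=\mathbf H_0(\Div;\Omega),\qquad H^2_N=\{u\in H^2(\Omega):\nabla u\in\V\}.
\]
The symbol $\Rot$ denotes the curl of a vector field in either dimension, and $\Curl\psi=(\partial_2\psi,-\partial_1\psi)$ for $d=2$. Positive constants $C$ and $c$ never depend on the mesh size.

We need three known tools. The first is~\cite[Proposition~3.7]{Amrouche}; the case $d=2$ follows by considering $\Omega\times(0,1)$.

\begin{lemma}\label{le:reg}
There is $s\in(1/2,1)$ such that
$\|\bfv\|_s\le C(\|\bfv\|_0+\|\Div\bfv\|_0+\|\Rot\bfv\|_0)$
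for all $\bfv\in\V$ with square integrable $\Rot\bfv$.
\end{lemma}

\begin{lemma}\label{le:moll}
For small $\epsilon>0$ there is a linear map $K_\epsilon:H^1(\Omega)\to C^\infty(\overline\Omega)$ with
\begin{gather*}
\|K_\epsilon p-p\|_0\le C\epsilon\|\nabla p\|_0,\qquad
\|\nabla K_\epsilon p\|_0\le(1+C\epsilon)\|\nabla p\|_0,\\
|\nabla K_\epsilon p(x)|^2\le C\epsilon^{-d}\|\nabla p\|^2_{0,\Omega\cap B(x,C\epsilon)}\qquad\forall x\in\overline\Omega.
\end{gather*}
\end{lemma}

\begin{proof}
Take the mollifier $K_\epsilon p(x)=\int\varrho(y)\,p(x-\epsilon\mathbf j(x)+\epsilon ry)\,dy$ of~\cite[Sections~2 and~3]{EG}. Here $\varrho$ is a smooth probability density on the unit ball. The smooth field $\mathbf j$ and the number $r>0$ are such that the argument of $p$ stays in $\Omega$. Smoothness and the first bound are proved there. For fixed $y$ the argument of $p$ is an injective function of $x$ with Jacobian matrix $I+O(\epsilon)$. The other two bounds thus follow from the Minkowski and Cauchy--Schwarz inequalities.
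\end{proof}

The last tool is first order perturbation theory~\cite{Kato}.

\begin{lemma}\label{le:pert}
Let $T$ and $T_h$ be compact self-adjoint operators with $\|T-T_h\|\le Ch$, and let $\mu\ne0$ be an eigenvalue of $T$ of multiplicity $m$. Then exactly $m$ eigenvalues of $T_h$ tend to $\mu$. They equal $\mu+\eta_i+O(h^2)$, where $\eta_1,\dots,\eta_m$ are the eigenvalues of the form $((T_h-T)f,f)$ on the eigenspace of $\mu$.
\end{lemma}

\section{The continuous problem}\label{sec:cont}

The acoustic vibration problem seeks $\lambda\ne0$ and a displacement $\bfu\in\V\setminus\{0\}$ with
\begin{equation}\label{eq:cont}
(\Div\bfu,\Div\bfv)=\lambda(\bfu,\bfv)\qquad\forall\bfv\in\V.
\end{equation}
The pressure $\Div\bfu$ is then an eigenfunction of the Neumann Laplacian. We denote the eigenvalues by $0<\lambda_1\le\lambda_2\le\cdots$. Their reciprocals are the eigenvalues of the solution operator $T:L^2_0\to L^2_0$, defined by
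\[
-\Delta Tf=f\quad\text{in }\Omega,\qquad\partial_\bfn Tf=0\quad\text{on }\partial\Omega.
\]

Let $d=2$. At the $j$-th reentrant corner, of angle $\omega_j\in(\pi,2\pi)$, we use a complex coordinate $z$ in which $\Omega\cap\{|z|<r_0\}$ is the sector $0<\arg z<\omega_j$. The radius $r_0$ is fixed, and so small that these sectors are disjoint. Let $\chi_j$ be a smooth radial function, equal to $1$ for $|z|\le r_0/3$ and to $0$ for $|z|\ge r_0/2$. We put
\[
\alpha_j=\pi/\omega_j\in(1/2,1),\qquad\zeta_j=\chi_j\re z^{\alpha_j},\qquad f_j=-\Delta\zeta_j.
\]
Then $f_j$ is smooth and $Tf_j=\zeta_j$. By~\cite[Chapter~4]{Grisvard}, each $f\in L^2_0$ has a unique decomposition
\begin{equation}\label{eq:split}
f=f_{\mathrm{reg}}+\sum_j\kappa_j(f)f_j,\qquad
\|Tf_{\mathrm{reg}}\|_2+\sum_j|\kappa_j(f)|\le C\|f\|_0,
\end{equation}
with $Tf_{\mathrm{reg}}\in H^2_N$. An eigenfunction $f$ of $T$ is \emph{singular} at the $j$-th corner if $\kappa_j(f)\ne0$.

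\section{The virtual element discretization}\label{sec:vem}

\subsection{Meshes and discrete problem}
We consider two classes of meshes. In both, $h$ is the largest length of an edge.

\begin{enumerate}
\item[(T)] \emph{Tensor product meshes}, $d=2,3$. The domain is the interior of a finite union of closed boxes parallel to the axes. The elements are the cells in $\Omega$ of a tensor product grid whose hyperplanes cover $\partial\Omega$. The steps are arbitrary.
\item[(Q)] \emph{Quadrilateral meshes}, $d=2$. The domain is any polygon. The mesh is conforming and consists of convex quadrilaterals, with angles and edge ratios uniformly bounded away from degeneracy. At each reentrant corner, of angle $\omega$, there are fixed angles $0=\theta_0<\dots<\theta_M=\omega$ with $\theta_l-\theta_{l-1}<\pi$, and vectors $a_l=|a_l|e^{i\theta_l}$ with $ch\le|a_l|\le h$, such that the elements meeting $\{|z|<r_0\}$ are cells of the lattices
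\[
\{ma_{l-1}+na_l:\ m,n=0,1,2,\dots\},\qquad l=1,\dots,M.
\]
\end{enumerate}

\begin{remark}
Every polygon has a quasi-uniform family of type (Q). Place three small rhombi around each reentrant corner and complete them with triangles to a conforming mesh. Using edge midpoints and centroids, split each rhombus into four and each triangle into three quadrilaterals. Then refine uniformly.
\end{remark}

The lowest order space $\Vh\subset\V$ of~\cite{BMRR} consists of the fields that, on each element $E$, have constant divergence, zero rotation, and constant normal component on each face. The degrees of freedom are the fluxes through the faces. On boxes, $\Vh$ is the Raviart--Thomas space.

Let $\Pi$ denote the elementwise mean of scalar or vector functions. The non-stabilized and the stabilized mass forms are
\[
b_{h,0}(\bfu,\bfv)=(\Pi\bfu,\Pi\bfv),\qquad
b_{h,s}(\bfu,\bfv)=b_{h,0}(\bfu,\bfv)+\sum_ES^E(\bfu-\Pi\bfu,\bfv-\Pi\bfv).
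\]
A stabilization is \emph{admissible} if the forms $S^E$ are symmetric and satisfy
$\underline c\|\bfv\|_{0,E}^2\le S^E(\bfv,\bfv)\le\overline c\|\bfv\|_{0,E}^2$
on the local spaces, with fixed $\underline c,\overline c>0$. For $b_h$ equal to either form, the discrete problem seeks $\lambda_h\ne0$ and $\bfu_h\in\Vh\setminus\{0\}$ with
\begin{equation}\label{eq:disc}
(\Div\bfu_h,\Div\bfv)=\lambda_hb_h(\bfu_h,\bfv)\qquad\forall\bfv\in\Vh.
\end{equation}
Its eigenvalues are denoted by $\lambda_{1,h}\le\lambda_{2,h}\le\cdots$.

Let $\bfv\in\V\cap\mathbf H^s(\Omega)$ be a gradient, $1/2<s\le1$. Its interpolant $\bfv^I\in\Vh$ is the field with the same fluxes. On meshes of type (Q) we have, by~\cite[Lemma~4]{ABDG},
\begin{equation}\label{eq:interp}
\Div\bfv^I=\Pi\Div\bfv,\qquad\|\bfv-\bfv^I\|_0\le C(h^s\|\bfv\|_s+h\|\Div\bfv\|_0).
\end{equation}

\subsection{Vertex functions on quadrilaterals}
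Let the mesh be of type (Q) and let $\phi$ be a function on its vertices. The edge midpoints of a quadrilateral form a parallelogram. Hence there is a unique piecewise affine function $W\phi$ whose value at each edge midpoint is the mean of $\phi$ at the ends of that edge; see~\cite{PS}. Along each diagonal of an element, $W\phi$ and $\phi$ have the same increment. Integration by parts on each element gives
\begin{equation}\label{eq:green}
(\Pi\bfv,\nabla_hW\phi)=-(\Div\bfv,W\phi)\qquad\forall\bfv\in\Vh,
\end{equation}
where $\nabla_h$ is the elementwise gradient.

Let $\psi$ be a vertex function vanishing on $\partial\Omega$. We denote by $\Curl_h\psi\in\Vh$ the divergence free field whose outward fluxes are the counterclockwise increments of $\psi$. Let $Q\psi$ be the isoparametric bilinear interpolant of $\psi$. It has the same edge means as $W\psi$. Moreover, $\Curl Q\psi$ has the same divergence and normal traces as $\Curl_h\psi$, hence the same mean. Therefore, on each element,
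\begin{equation}\label{eq:curl}
\nabla W\phi=\Pi\nabla Q\phi,\qquad\Pi\Curl_h\psi=\Curl W\psi.
\end{equation}

By scaling, the norm $\|\bfv\|_{0,E}$ of $\bfv\in\Vh$ is equivalent to the Euclidean norm of its four fluxes. If $\Div\bfv=0$ on $E$, these fluxes are the increments of some $\psi$. By~\eqref{eq:curl}, $\|\Pi\bfv\|_{0,E}$ controls the increments of $\psi$ along the two diagonals. It follows that
\begin{equation}\label{eq:local}
\|\bfv\|_{0,E}\le C\|\Pi\bfv\|_{0,E}\quad\text{if $\Div\bfv=0$ on $E$ and one flux of $\bfv$ on $\partial E$ is zero.}
\end{equation}

\subsection{The discrete solution operator}
We define the self-adjoint operator $T_h$ on $L^2_0$ by its quadratic form
\begin{equation}\label{eq:Th}
(T_hf,f)=\min\{b_h(\bfv,\bfv):\ \bfv\in\Vh,\ \Div\bfv=-\Pi f\}.
\end{equation}

\begin{proposition}\label{pr:Th}
The form $b_h$ is positive definite on $\Kh=\{\bfv\in\Vh:\Div\bfv=0\}$. The eigenvalues of~\eqref{eq:disc} are the reciprocals of the positive eigenvalues of $T_h$, with the same multiplicities.
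\end{proposition}

\begin{proof}
Let $\bfv\in\Kh$ and $\Pi\bfv=0$. In case (Q), \eqref{eq:local} gives $\bfv=0$ element by element, starting from the boundary. In case (T), $\Pi\bfv=0$ means that the normal components alternate in sign along each row of cells. They vanish at the ends of the row, so $b_{h,0}$ is definite on the whole of $\Vh$.

Thus the divergence maps the $b_h$-orthogonal complement of $\Kh$ bijectively onto the piecewise constants in $L_0^2$. This complement contains the minimizers in~\eqref{eq:Th} and the eigenfunctions of~\eqref{eq:disc}. On it, with $q=\Div\bfv$, the two quadratic forms of~\eqref{eq:disc} become $\|q\|_0^2$ and $(T_hq,q)$.
\end{proof}

From now on $T_h$ refers to $b_{h,0}$, and $T_{h,s}$ to $b_{h,s}$.

\section{Spectral approximation on tensor product meshes}\label{sec:tensor}

We cut $\Omega$ into slabs and compare discrete and continuous energies in one coordinate direction at a time. The comparison holds for every transverse frequency, so it needs no regularity. Regularity enters only at the end, for the continuous problem.

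\subsection{Four one-dimensional models}
Let $I=(x^-,x^+)$ be an interval of length $\ell$, divided into cells of lengths $h_1,\dots,h_J\le h$, and let $0<\epsilon\le\ell/4$. A \emph{model} on $I$ consists of a Hilbert space $H_I$, a linear space $Y_I$, a quadratic energy $\En$ on $Y_I$, and linear maps that assign to $y\in Y_I$ an element $\bar y\in H_I$ and two real \emph{end values} $y^\pm$. We use four models.
\begin{itemize}
\item[$\mC$] (continuous): $Y_I=H^1(I)$, $H_I=L^2(I)$, $\bar y=y$, $y^\pm=y(x^\pm)$, $\En(y)=\int_I|y'|^2$.
\item[$\mD$] (discrete): $Y_I$ consists of the continuous piecewise affine functions, $H_I\subset L^2(I)$ of the piecewise constants, and $\bar y$ is the cellwise mean. End values and energy are as in $\mC$.
\item[$\mM$] (end masses): as $\mC$, but $H_I=L^2(\overline I,\nu_I)$ with $\nu_I=dx+\epsilon\delta_{x^-}+\epsilon\delta_{x^+}$.
\item[$\mR$] (end resistances): $H_I=L^2(I)$, $y=(\bar y,y^-,y^+)\in Y_I=H^1(I)\times\RE^2$, and
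\[
\En(y)=\int_I|\bar y'|^2+\epsilon^{-1}|\bar y(x^-)-y^-|^2+\epsilon^{-1}|\bar y(x^+)-y^+|^2.
\]
\end{itemize}
In each model, $\En(y)+\|\bar y\|^2$ is the square of a Hilbert norm on $Y_I$, and $y\mapsto\bar y$ is compact. For a model $X$, a number $t\ge-\ell^{-2}$ and $g\in\RE^2$, we set
\[
N_X(t;g)=\min\{\En(y)+t\|\bar y\|^2_{H_I}:\ y^\pm=g^\pm\}.
\]
By the Poincar\'e inequality this form is coercive on $\{y^\pm=0\}$. So the minimizer exists, is unique, and is linear in $g$.

\begin{lemma}\label{le:1d}
There are absolute constants $C_0,C_1,c_0>0$ with the following property. Let $L/4\le\ell\le L$ and $h\le c_0L$, and put
\begin{equation}\label{eq:eps}
\epsilon=C_0h^2/L,\qquad\eta=C_1h^2/L^4.
\end{equation}
Then
\[
N_\mR(t;g)\le N_\mD(t;g)\le N_\mM(t+\eta;g)\qquad\forall t\ge-L^{-2},\ \forall g\in\RE^2.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: explicit formulas.} Let $t=k^2\ne0$, with $k$ positive or purely imaginary. We claim that, for $X=\mC,\mD$,
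\begin{equation}\label{eq:N}
N_X(t;g)=\varphi_X\frac{(g^++g^-)^2}2+\psi_X\frac{(g^+-g^-)^2}2,
\end{equation}
where
\[
\varphi_X=k\frac{1-\tau_X}{1+\tau_X},\qquad\psi_X=k\frac{1+\tau_X}{1-\tau_X},\qquad
\tau_\mC=e^{-k\ell},\qquad\tau_\mD=\prod_{j=1}^J\rho(kh_j),
\]
and
\begin{equation}\label{eq:rho}
\rho(x)=\frac{2-x}{2+x}.
\end{equation}
For $X=\mC$ this is elementary. For $X=\mD$ it is the impedance property of~\cite{GL,GDV}, which is seen as follows. Let $u$ and $v$ have the nodal values $u_i=\prod_{j\le i}\rho(kh_j)$ and $v_i=\prod_{j>i}\rho(kh_j)$. Then $u'=-k\bar u$ and $v'=k\bar v$. For all $y\in Y_I$ we get
\[
\int_I(u'y'+k^2\bar u\bar y)=-k\int_I(uy)'=k(y^--\tau_\mD y^+),
\]
and likewise $k(y^+-\tau_\mD y^-)$ with $v$ in place of $u$. Hence $u\pm v$ solve the Euler equation with end values $(1\pm\tau_\mD)(1,\pm1)$, and~\eqref{eq:N} follows.

\emph{Step 2: the key estimate.} We show that
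\begin{equation}\label{eq:key}
|\varphi_\mD-\varphi_\mC|+|\psi_\mD-\psi_\mC|\le C\frac{h^2}{\ell}|t|.
\end{equation}
If $|k|h\le1$, then $\tau_\mD=e^{-k\ell_h}$ with the real number $\ell_h=\frac2k\sum_j\operatorname{artanh}(kh_j/2)$. It satisfies $|\ell_h-\ell|\le\ell|t|h^2/9$, and $|k|\ell_h\le|k|\ell\le1$ when $k$ is imaginary. The derivatives of $k\tanh(kx/2)$ and $k\coth(kx/2)$ with respect to $x$ are bounded by $C\ell^{-2}$ between $\ell$ and $\ell_h$. This gives~\eqref{eq:key}.

If $|k|h>1$, then $k$ is positive. We have $|\rho(x)|\le\exp(-\min\{x,4/x\})$ for $x>0$, and $\min\{kh_j,4/(kh_j)\}\ge h_j/(kh^2)$. Hence $|\tau_\mD|\le\exp(-\ell/(kh^2))$, and $\tau_\mC$ obeys the same bound. For both models, therefore,
\[
\max\{|\varphi_X-k|,|\psi_X-k|\}\le\frac{2k|\tau_X|}{1-|\tau_X|}\le\frac{2k^2h^2}{\ell}.
\]
This proves~\eqref{eq:key}. We fix $C_0$ so that its right hand side is at most $\epsilon|t|$. Then $|N_\mD(t;g)-N_\mC(t;g)|\le\epsilon|t||g|^2$. This also holds for $t=0$, where both minimizers are affine.

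\emph{Step 3: the lower bound.} For $t>0$, $N_\mR$ has the form~\eqref{eq:N} with $1/\varphi_\mR=1/\varphi_\mC+\epsilon$ and $1/\psi_\mR=1/\psi_\mC+\epsilon$. Since $\varphi_X\psi_X=t$ for $X=\mC,\mD$,
\[
1/\varphi_\mD=\psi_\mD/t\le\psi_\mC/t+\epsilon=1/\varphi_\mR.
\]
In the same way $1/\psi_\mD\le1/\psi_\mR$. For $t\le0$ we have $N_\mR\le N_\mC\le N_\mD$, because taking cellwise means decreases the $L^2$ norm.

\emph{Step 4: the upper bound.} We have $N_\mM(t;g)=N_\mC(t;g)+\epsilon t|g|^2$, which increases with $t$. This settles the case $t\ge0$. Let $t<0$ and $\eta\le L^{-2}$. The minimizer $y$ for $N_\mC(t+\eta;g)$ solves $y''=(t+\eta)y$ with $|t+\eta|\le\ell^{-2}$, so $\|y\|_{0,I}^2\ge c\ell|g|^2$. Thus $N_\mC(t+\eta;g)\ge N_\mC(t;g)+c\ell\eta|g|^2$, and
\[
N_\mM(t+\eta;g)-N_\mD(t;g)\ge(c\ell\eta-2\epsilon L^{-2})|g|^2.
\]
This is non-negative if $C_1$ is large enough. Finally we choose $c_0\le1/8$ so small that $\epsilon\le L/16$ and $\eta\le L^{-2}$.
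\end{proof}

\subsection{Comparison of the spectra}
Let $L_0$ be the least distance between distinct parallel hyperplanes containing faces of $\Omega$. Let $L\le L_0$ and $h\le c_0L$, and define $\epsilon$ and $\eta$ by~\eqref{eq:eps}. On each axis, divide the intervals between these hyperplanes into equal parts of length between $3L/8$ and $3L/4$. Then move each new point to the nearest grid point. We obtain a \emph{coarse grid} with steps in $[L/4,L]$. It divides $\Omega$ into coarse boxes $B=I_1\times\dots\times I_d$, each of which is a union of elements.

Choose one of the four models for each direction. Put $H_B=H_{I_1}\otimes\dots\otimes H_{I_d}$ and $H(\Omega)=\bigoplus_BH_B$. Given a direction $i$, write $B=I_i\times B'$. A \emph{lift} of $q\in H(\Omega)$ in direction $i$ is a family $y_B\in Y_{I_i}\otimes H_{B'}$ such that
\[
\bar y_B=q_B,\qquad y_B^+=y_{\widetilde B}^-\quad\text{whenever $\widetilde B\subset\Omega$ is the box next to $B$ in direction $i$.}
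\]
Let $\A_i(q)$ be the minimum of $\sum_B\En(y_B)$ over all lifts, or $+\infty$ if there is none. Here $\En$ is extended to $H_{B'}$-valued functions by summing over an orthonormal basis. We set $\A=\sum_i\A_i$.

The form $\A_i(q)+\|q\|^2$ is the square of a quotient Hilbert norm, so $\A$ is closed. Dropping the matching conditions can only decrease $\A$, and leaves on each box a tensor sum of forms with compact resolvent. Hence the closure of the domain of $\A$ has an orthonormal basis of eigenvectors. The same construction applies to any set of coarse boxes in dimension $d-1$.

If only the models $\mD$ and $\mR$ are used, the domain of $\A$ is dense. Indeed, it contains every tensor product supported in one box whose $\mR$ factors are in $H^1$. In an $\mR$ direction take zero end values. In a $\mD$ direction continue the lift outside the box by alternating nodal values.

We write $\A_X$ when the model $X$ is used in all directions, and $0=\lambda^X_0\le\lambda^X_1\le\cdots$ for its eigenvalues.

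\begin{lemma}\label{le:ident}
For $b_h=b_{h,0}$ and $n\ge1$ we have $\lambda_n^\mD=\lambda_{n,h}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Th}, the inverse of $T_h$ on the piecewise constants in $L^2_0$ has the quadratic form $\sup_{\bfv\in\Vh}\{2(q,\Div\bfv)-\|\Pi\bfv\|_0^2\}$. We show that this supremum equals $\A_\mD(q)$. It splits over the directions and over the maximal rows of cells. Up to the measure of its cross section, each row contributes
\[
\sup_v\Big\{2\int qv'-\int\bar v^2\Big\},
\]
where $v$ is continuous, piecewise affine, and zero at both ends of the row. Let $y$ be continuous and piecewise affine with $\bar y=q$. Then $\int qv'=-\int y'\bar v$. So the supremum is the squared norm of the projection of $y'$ onto the space of all $\bar v$. Among piecewise constants this space has codimension one. It is orthogonal to $y_*'$, where $y_*$ has alternating nodal values $\pm1$. The lifts of $q$ are exactly the functions $y+\RE y_*$. Hence the supremum is the least energy of a lift.
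\end{proof}

Let $\mathcal N_X(\lambda)$ be the number of eigenvalues of $\A_X$ smaller than $\lambda$. It is the largest dimension of a subspace on which $\A_X(q)-\lambda\|q\|^2$ is negative definite.

\begin{proposition}\label{pr:sandwich}
For $\lambda\le L^{-2}$ we have
$\mathcal N_\mM(\lambda-d\eta)\le\mathcal N_\mD(\lambda)\le\mathcal N_\mR(\lambda)$.
\end{proposition}

\begin{proof}
We change the model in one direction at a time, say the first. Let $\A$ and $\widetilde\A$ be the forms before and after the change. There are two cases.
\begin{enumerate}[(a)]
\item $\mM$ is replaced by $\mD$, and the other directions carry $\mM$ or $\mD$. Put $\lambda'=\lambda-\eta$.
\item $\mD$ is replaced by $\mR$, and the other directions carry $\mD$ or $\mR$. Put $\lambda'=\lambda$.
\end{enumerate}
It suffices to construct, for each $\lambda\le L^{-2}$, a linear map $q\mapsto\tilde q$ between the form domains such that
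\begin{equation}\label{eq:transfer}
\widetilde\A(\tilde q)-\lambda\|\tilde q\|^2\le\A(q)-\lambda'\|q\|^2.
\end{equation}
Such a map carries negative subspaces injectively to negative subspaces. Applying each case $d$ times then proves the proposition.

For a coarse interval $I$ of the first axis, the boxes over $I$ form a slab $I\times\Sigma_I$. Let $(\beta_{I,m},\phi_{I,m})$ be the orthonormal eigenpairs of the $(d-1)$-dimensional form on $H(\Sigma_I)$. They are the same before and after the change, and $\beta_{I,m}\ge0$.

Let $y$ be the minimal lift of $q$ in the first direction; it is linear in $q$. On each slab, $y$ takes values in the closed span of the $\phi_{I,m}$. In case (a) this holds because $\bar y=q$ does and $y\mapsto\bar y$ is injective. In case (b) the span is dense. So $y=\sum_my_{I,m}\otimes\phi_{I,m}$ on the slab. Lifts in the other directions do not couple different slabs and do not act on the factor $H_I$. Therefore
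\begin{equation}\label{eq:modes}
\A(q)-\lambda'\|q\|^2=\sum_{I,m}\Big(\En(y_{I,m})+(\beta_{I,m}-\lambda')\|\bar y_{I,m}\|^2\Big).
\end{equation}

Let $w_{I,m}$ be the minimizer of the new model for $t=\beta_{I,m}-\lambda\ge-L^{-2}$, with the end values of $y_{I,m}$. By Lemma~\ref{le:1d}, $\En(w_{I,m})+t\|\bar w_{I,m}\|^2$ does not exceed the corresponding term of~\eqref{eq:modes}. We have $t\ge1$ for all but finitely many $m$. Hence the series $w=\sum_mw_{I,m}\otimes\phi_{I,m}$ converges on each slab, and $\sum_m\beta_{I,m}\|\bar w_{I,m}\|^2<\infty$. On every box $w$ has the same end values as $y$, so it satisfies the matching conditions. Thus $w$ is a lift of $\tilde q=\bar w$, and~\eqref{eq:transfer} follows.
\end{proof}

\subsection{Convergence of the eigenvalues}
It remains to compare the two continuous problems $\A_\mM$ and $\A_\mR$ with the exact one. For this we only need square integrable traces of $\nabla Tf$.

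\begin{lemma}\label{le:trace}
Let $f\in L^2_0$ and $p=Tf$. Then
\[
\sum_B\sup_F\|\nabla p\|_{0,F}^2\le C\big(L^{-1}\|\nabla p\|_0^2+L\|f\|_0^2\big),
\]
where $F$ runs over the sections of $\overline B$ by hyperplanes $x_i=\mathrm{const}$, and $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Let $\chi_V$ be the multilinear hat function of a vertex $V\in\overline\Omega$ of the coarse grid, and let $\bfv=\chi_V\nabla p$. Inside the support of $\chi_V$, the domain coincides with its tangent cone at $V$. The domain has finitely many tangent cones. For each of them fix a point of $\overline\Omega$ where it occurs, and a ball around this point in which $\Omega$ coincides with the cone. A translation and a dilation by a factor $c/L$ move the support of $\bfv$ into the corresponding ball. The resulting field, extended by zero, satisfies the assumptions of Lemma~\ref{le:reg}. Since $s>1/2$, its traces on all hyperplanes are uniformly bounded by its $H^s$ norm. Scaling back gives
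\[
\|\bfv\|_{0,F}^2\le C\big(L^{-1}\|\bfv\|_0^2+L\|\Div\bfv\|_0^2+L\|\Rot\bfv\|_0^2\big).
\]
We conclude by using $|\nabla\chi_V|\le C/L$ and $\sum_V\chi_V=1$, and summing over the vertices.
\end{proof}

\begin{theorem}\label{th:tensor}
Let $\Omega\subset\RE^d$, $d=2,3$, be a Lipschitz union of boxes. There are $C,c>0$, depending only on $\Omega$, with the following property. For every mesh of type (T) and every $n\ge1$ with $\lambda_nh^2\le c$, the non-stabilized problem~\eqref{eq:disc} has at least $n$ eigenvalues, and
\[
|\lambda_{n,h}-\lambda_n|\le C\lambda_n^2h^2.
\]
\end{theorem}

\begin{proof}
Take $L=\min\{L_0,(2\lambda_n)^{-1/2}\}$. Since $\lambda_n\ge\lambda_1$, we have $2\lambda_n\le L^{-2}\le C\lambda_n$. So $h/L$ is as small as we need, and
\[
\epsilon/L\le C\lambda_nh^2,\qquad\epsilon L\le Ch^2,\qquad\eta\le C\lambda_n^2h^2.
\]

\emph{Upper bound.} Let $p$ be in the span of the constants and of the first $n$ eigenfunctions of $T$. Then $\|\nabla p\|_0^2\le\lambda_n\|p\|_0^2$ and $\|\Delta p\|_0\le L^{-1}\|\nabla p\|_0$. The smooth function $q=K_\epsilon p$ is its own lift in the model $\mM$. Hence
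\[
\|q\|_{H(\Omega)}^2=\int q^2\,d\nu,\qquad\A_\mM(q)\le\int|\nabla q|^2\,d\nu,\qquad
\nu=\sum_B\nu_{I_1}\otimes\dots\otimes\nu_{I_d}.
\]
Write $\nu=dx+\nu'$. The measure $\nu'\ge0$ is carried by the boundaries of the coarse boxes, and gives mass at most $C\epsilon^d$ to a ball of radius $C\epsilon$. Let $U$ be the set of points of $\Omega$ within distance $C\epsilon$ of these boundaries. By Lemma~\ref{le:moll}, Fubini's theorem and Lemma~\ref{le:trace},
\[
\int|\nabla q|^2\,d\nu'\le C\|\nabla p\|_{0,U}^2\le C\epsilon\sum_B\sup_F\|\nabla p\|_{0,F}^2\le C\frac\epsilon L\|\nabla p\|_0^2.
\]
The other two bounds of Lemma~\ref{le:moll} now give
\[
\A_\mM(q)\le(1+C\epsilon/L)\lambda_n\|p\|_0^2,\qquad\|q\|_{H(\Omega)}\ge(1-C\epsilon/L)\|p\|_0.
\]
By the min-max principle, $\lambda_n^\mM+d\eta\le\lambda_n+C\lambda_n^2h^2<L^{-2}$. Proposition~\ref{pr:sandwich} and Lemma~\ref{le:ident} show that $\lambda_{n,h}$ exists and is at most $\lambda_n+C\lambda_n^2h^2$.

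\emph{Lower bound.} Since $\lambda_{n,h}<L^{-2}$, Proposition~\ref{pr:sandwich} gives $\lambda_{n,h}\ge\lambda_n^\mR$. Minimizing over the end values, we find
\[
\A_\mR(q)=\sum_B\|\nabla q\|_{0,B}^2+\frac1{2\epsilon}\sum_F\|[q]\|_{0,F}^2,
\]
where $[q]$ is the jump across an interior coarse face $F$. The kernel of $\A_\mR$ consists of the constants. Its solution operator on $L^2_0$ satisfies $(T_\mR f,f)=\sup_q(f,q)^2/\A_\mR(q)$. For $p=Tf$, integration by parts on each box gives
\[
(f,q)=\sum_B(\nabla p,\nabla q)_B-\sum_F(\partial_\bfn p,[q])_F.
\]
The Cauchy--Schwarz inequality and Lemma~\ref{le:trace} yield
\[
(T_\mR f,f)\le\|\nabla p\|_0^2+2\epsilon\sum_F\|\nabla p\|_{0,F}^2\le(1+C\lambda_nh^2)(Tf,f)+Ch^2\|f\|_0^2.
\]
By the min-max principle, $1/\lambda_n^\mR\le1/\lambda_n+Ch^2$. Therefore $\lambda_{n,h}\ge\lambda_n-C\lambda_n^2h^2$.
\end{proof}

\begin{remark}
The estimate is sharp in both $h$ and $\lambda_n$. In a cube with a uniform mesh, separation of variables turns the eigenvalue $\lambda=\sum_i\xi_i^2$ into $4h^{-2}\sum_i\tan^2(\xi_ih/2)$, which is at least $\lambda+\lambda^2h^2/(6d)$.
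\end{remark}

\section{Spectral approximation on general polygons}\label{sec:polygon}

In this section the meshes are of type (Q) and $h$ is small. We show that near a corner the scheme has an exact discrete singular solution, whose cell means are accurate to second order.

\subsection{A discrete singular function}
Fix a reentrant corner and drop its index. Let $\gamma=\alpha/\Gamma(1-\alpha)$, and let $\rho$ be as in~\eqref{eq:rho}. For a lattice point $z=ma_{l-1}+na_l$ we define
\begin{equation}\label{eq:Z}
\Exp(z,t)=\rho(ta_{l-1})^m\rho(ta_l)^n,\qquad
Z(z)=\gamma\int\big(1-\Exp(z,t)\big)\,t^{-\alpha-1}\,dt.
\end{equation}
The integral runs from $0$ to $\infty$ along the ray $\arg t=-(\theta_{l-1}+\theta_l)/2$, and this value of the argument defines the power of $t$. Along the same ray, for $z\ne0$ with $\theta_{l-1}\le\arg z\le\theta_l$,
\begin{equation}\label{eq:gamma}
z^\alpha=\gamma\int(1-e^{-tz})\,t^{-\alpha-1}\,dt,\qquad
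\alpha z^{\alpha-1}=\gamma\int e^{-tz}\,t^{-\alpha}\,dt.
\end{equation}

\begin{lemma}\label{le:Z}
The function $Z$ has the following properties.
\begin{enumerate}[(a)]
\item It is well defined on the rays $\arg z=\theta_l$, and real on the two boundary rays.
\item On a lattice cell $E$ with center $z_E$ we have $WZ=Z_E+Z_E'(z-z_E)$, with complex numbers $Z_E$ and $Z_E'$.
\item With $R=|z_E|$, we have $|Z-z^\alpha|\le Ch^{2\alpha}R^{-\alpha}$ at the vertices of $E$, and
\[
|Z_E-z_E^\alpha|\le Ch^2R^{\alpha-2},\qquad|Z_E'-\alpha z_E^{\alpha-1}|\le Ch^{2\alpha}R^{-\alpha-1}.
\]
\item $|\im(Z(0)-Z(a_0)-Z(a_1)+Z(a_0+a_1))|\ge ch^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $z=na_l$, the only pole of $\Exp(z,\cdot)$ is $-2/a_l$. Starting from either adjacent sector, we may rotate the ray of integration to $\arg t=-\theta_l$. This gives
\[
Z(na_l)=|a_l|^\alpha e^{i\alpha\theta_l}\gamma\int_0^\infty(1-\rho(x)^n)\,x^{-\alpha-1}\,dx.
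\]
The value is real for $l=0$ and for $l=M$, because $\alpha\omega=\pi$.

(b) Let $a=a_{l-1}$, $b=a_l$ and $z=ma+nb$, and let $E$ have the vertices $z$, $z+a$, $z+a+b$, $z+b$. Put
\[
G(t)=\frac{\Exp(z,t)}{(1+ta/2)(1+tb/2)}.
\]
A direct computation shows that the mean of $\Exp(\cdot,t)$ over the four vertices is $G(t)$. It also shows that the complex difference quotients along the two diagonals both equal $-tG(t)$. Hence (b) holds with
\[
Z_E=\gamma\int(1-G(t))\,t^{-\alpha-1}\,dt,\qquad Z_E'=\gamma\int G(t)\,t^{-\alpha}\,dt.
\]

(c) The number $R$ is comparable to $(m+n+1)h$. On the ray of integration, $x=ta$ and $x=tb$ satisfy $\re x\ge c|x|$. Therefore
\[
|\rho(x)|^2=1-\frac{8\re x}{|2+x|^2}\le\exp(-c\min\{|x|,|x|^{-1}\}).
\]
For $|t|h\le1$ we have $\rho(x)=e^{-x}+O(|x|^3)$ and $(1+x/2)^{-1}=e^{-x/2}+O(|x|^2)$. Replacing one factor at a time, we get
\[
|\Exp(z,t)-e^{-tz}|+|G(t)-e^{-tz_E}|\le Ch^2|t|^2e^{-c|t|R}.
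\]
For $|t|h\ge1$ we have instead
\[
|\Exp(z,t)|+|e^{-tz}|+h^2|t|^2\big(|G(t)|+|e^{-tz_E}|\big)\le Ce^{-cR/(|t|h^2)}.
\]
We subtract~\eqref{eq:gamma} and integrate these bounds:
\begin{align*}
|Z(z)-z^\alpha|&\le C\big(h^2R^{\alpha-2}+(h^2/R)^\alpha\big),\\
|Z_E-z_E^\alpha|&\le C\big(h^2R^{\alpha-2}+h^{-2}(h^2/R)^{\alpha+2}\big),\\
|Z_E'-\alpha z_E^{\alpha-1}|&\le C\big(h^2R^{\alpha-3}+h^{-2}(h^2/R)^{\alpha+1}\big).
\end{align*}
Since $h\le CR$, the claims follow. The other vertices of $E$ are treated by using the neighboring cells.

(d) We rotate the ray of integration to the positive axis. The combination in (d) becomes
\[
-\gamma\int_0^\infty(1-\rho(ta_0))(1-\rho(ta_1))\,t^{-\alpha-1}\,dt.
\]
Here $1-\rho(ta_0)>0$ and $\im(1-\rho(ta_1))=4t\im a_1/|2+ta_1|^2>0$. The range $1\le th\le2$ alone gives the lower bound.
\end{proof}

We define the vertex function $\psi=\chi(Z-z^\alpha)$. On the elements outside any fixed neighborhood of the corner,
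\begin{equation}\label{eq:psi}
|\nabla_hW\psi|\le Ch,\qquad|\Pi W\psi|\le Ch^2.
\end{equation}
Indeed, $\chi(z_E)(Z-z^\alpha)$ satisfies these bounds by Lemma~\ref{le:Z}(c), Taylor's formula and $2\alpha>1$. The remainder $(\chi-\chi(z_E))(Z-z^\alpha)$ is $O(h^2)$ at the vertices of $E$.

\subsection{Consistency}
For a continuous function $u$ whose gradient has an interpolant, we introduce the defect
\[
\bfr(u)=\Pi(\nabla u)^I-\nabla_hWu.
\]

\begin{lemma}\label{le:cons}
Let $u,p\in H_N^2$. Then
\[
h^{-1}\|u-Wu\|_0+\|\nabla u-\nabla_hWu\|_0+\|\bfr(u)\|_0\le Ch\|u\|_2.
\]
If moreover $\Delta u\in H^1(\Omega)$, then
$|(\bfr(u),\nabla_hWp)|\le Ch^2(\|u\|_2+\|\Delta u\|_1)\|p\|_2$.
\end{lemma}

\begin{proof}
The operator $W$ reproduces affine functions on each element. So the first bound follows from the Bramble--Hilbert lemma and~\eqref{eq:interp}. For the second we show that both parts of $(\bfr(u),\nabla_hWp)$ equal $(\nabla u,\nabla p)+O(h^2)$. By~\eqref{eq:green},
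\[
(\Pi(\nabla u)^I,\nabla_hWp)=(\nabla u,\nabla p)+(\Delta u-\Pi\Delta u,p-\Pi p)+(\Pi\Delta u,p-Wp),
\]
and the last two terms are $O(h^2)$. By~\eqref{eq:curl},
\[
(\nabla_hWu-\nabla u,\nabla p)=(u-Qu,\Delta p)-(\nabla Qu-\Pi\nabla Qu,\nabla p-\Pi\nabla p)=O(h^2).
\]
The same holds with $u$ and $p$ exchanged. Together with the first bound, this gives $(\nabla_hWu,\nabla_hWp)=(\nabla u,\nabla p)+O(h^2)$.
\end{proof}

\subsection{Convergence of $T_h$ to $T$}

\begin{proposition}\label{pr:T}
For $f,g\in L^2_0$ we have $|((T_h-T)f,g)|\le Ch\|f\|_0\|g\|_0$. If moreover $f,g\in H^1(\Omega)$, then
\[
|((T_h-T)f,g)|\le Ch^2\|f\|_1\|g\|_1.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: corrected interpolants.} Let $\psi_j$ be the function $\psi$ of the $j$-th corner. By Lemma~\ref{le:Z}(a), $\im\psi_j$ vanishes on $\partial\Omega$. For $f\in L^2_0$ we put
\[
w_f=W\Big(Tf+\sum_j\kappa_j(f)\re\psi_j\Big),\qquad
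\bfv_f=(\nabla Tf)^I+\sum_j\kappa_j(f)\Curl_h\im\psi_j,
\]
and $\bfr_f=\Pi\bfv_f-\nabla_hw_f$. Then $\Div\bfv_f=-\Pi f$. We claim that
\begin{equation}\label{eq:bounds}
\begin{gathered}
\|\bfr_f\|_0+\|\Pi(w_f-Tf)\|_0\le Ch\|f\|_0,\qquad\|\nabla_hw_f\|_0\le C\|f\|_0,\\
\|\Pi(w_f-Tf)\|_{L^{4/3}(\Omega)}\le Ch^2\|f\|_0.
\end{gathered}
\end{equation}
For the part $f_{\mathrm{reg}}$ in~\eqref{eq:split}, this is Lemma~\ref{le:cons}.

Let $f=f_j$. On an element where $\chi_j=1$ we have $\nabla\zeta_j=\Curl\im z^\alpha$. Hence $\bfv_f=\Curl_h\im Z$ and $w_f=W\re Z$ there. By~\eqref{eq:curl}, Lemma~\ref{le:Z}(b) and the Cauchy--Riemann equations, $\bfr_f=0$ on such an element. So $\bfr_{f_j}$ is supported in
\[
A_j=\overline\Omega\cap\{r_0/4\le|z|\le2r_0/3\},
\]
where it is $O(h)$ by~\eqref{eq:psi} and the smoothness of $\zeta_j$. On each element, Lemma~\ref{le:Z}(c), \eqref{eq:psi} and Taylor's formula give
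\[
|\nabla_hw_f|\le CR^{\alpha-1},\qquad|\Pi(w_f-\zeta_j)|\le Ch^2R^{\alpha-2}\le ChR^{\alpha-1}.
\]
Since $\alpha>1/2$, the function $|z|^{\alpha-2}$ is in $L^{4/3}$. This proves~\eqref{eq:bounds}.

\emph{Step 2: an error identity.} Let $P$ be the orthogonal projection of the piecewise constant fields onto $(\Pi\Kh)^\perp$. By~\eqref{eq:Th}, $(T_hf,g)=(P\Pi\bfv_f,\Pi\bfv_g)$. By~\eqref{eq:green}, $P\Pi\bfv_f=\nabla_hw_f+P\bfr_f$ and $(\nabla_hw_f,\Pi\bfv_g)=(\Pi w_f,g)$. Therefore
\begin{equation}\label{eq:identity}
\begin{aligned}
((T_h-T)f,g)={}&(\Pi(w_f-Tf),g)-(Tf-\Pi Tf,g-\Pi g)\\
&+(P\bfr_f,\bfr_g)+(\bfr_f,\nabla_hw_g).
\end{aligned}
\end{equation}
The first claim follows from~\eqref{eq:bounds}. Since $H^1(\Omega)\subset L^4(\Omega)$, the first three terms on the right are also bounded by $Ch^2\|f\|_0\|g\|_1$.

\emph{Step 3: the last term.} By~\eqref{eq:split} and the symmetry of $T_h-T$, it suffices to prove the second claim in two cases. The first is $f=f_{\mathrm{reg}}$ and $g=g_{\mathrm{reg}}$, where Lemma~\ref{le:cons} bounds the last term of~\eqref{eq:identity}. The second is $f=f_j$ with $g$ arbitrary.

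In this case let $\tilde\chi$ be a smooth radial function with compact support in $\{0<|z|<r_0\}$, equal to $1$ near $A_j$. Then $p=\tilde\chi Tg\in H^2_N$ and $\|p\|_2\le C\|g\|_0$. On $A_j$ we have $w_g=Wp+\kappa_j(g)W\re\psi_j$. By~\eqref{eq:psi} and~\eqref{eq:bounds}, the term $(\bfr_{f_j},\nabla_hw_g)$ differs by at most $Ch^2\|g\|_0$ from
\[
(\bfr_{f_j},\nabla_hWp)=(\bfr(\zeta_j),\nabla_hWp)+(\Pi\Curl_h\im\psi_j,\nabla_hWp)-(\nabla_hW\re\psi_j,\nabla_hWp).
\]
Near the support of $p$, the function $\zeta_j$ coincides with a fixed smooth function of $H_N^2$. So the first product is $O(h^2\|p\|_2)$ by Lemma~\ref{le:cons}. The second vanishes by~\eqref{eq:green}. Again by~\eqref{eq:green}, the third product equals
\[
-(\Pi W\re\psi_j,\Delta p)-(\nabla_hW\re\psi_j,\bfr(p)),
\]
which is $O(h^2\|p\|_2)$ by~\eqref{eq:psi} and Lemma~\ref{le:cons}.
\end{proof}

\begin{theorem}\label{th:polygon}
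Let $\Omega$ be any Lipschitz polygon, and consider the non-stabilized scheme on a family of meshes of type (Q). Then $\|T-T_h\|\le Ch$ in the operator norm of $L^2_0$. For each $n$ there is $C_n$ such that, for small $h$,
\[
|\lambda_{n,h}-\lambda_n|\le C_nh^2.
\]
\end{theorem}

\begin{proof}
The norm estimate is the first part of Proposition~\ref{pr:T}. The eigenfunctions of $T$ belong to $H^1(\Omega)$. By the second part, the numbers $\eta_i$ of Lemma~\ref{le:pert} are $O(h^2)$. We conclude with Proposition~\ref{pr:Th}.
\end{proof}

\section{Stabilized elements}\label{sec:stab}

The discrete singular field is far from constant on an element at the corner, by Lemma~\ref{le:Z}(d). Every admissible stabilization penalizes this, and the penalty dominates the error.

\begin{theorem}\label{th:stab}
Consider a family of meshes of type (Q) and any admissible stabilization. Let $\lambda$ have an eigenfunction that is singular at a corner of angle $\omega>\pi$. Then, for small $h$, one of the eigenvalues $\lambda_h$ of the stabilized scheme that tend to $\lambda$ satisfies
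\[
\lambda-\lambda_h\ge ch^{2\pi/\omega}.
\]
Every non-convex polygon has such an eigenvalue $\lambda$.
\end{theorem}

\begin{proof}
We first check that $\|T-T_{h,s}\|\le Ch$. By~\eqref{eq:Th} and Theorem~\ref{th:polygon}, $T_{h,s}\ge T_h\ge T-Ch$. For the reverse bound let $\|f\|_0=1$, $p=Tf$ and $\bfv=(\nabla p)^I$. Lemma~\ref{le:reg} and~\eqref{eq:interp} give $\|\bfv-\nabla p\|_0^2+\|\bfv-\Pi\bfv\|_0^2\le Ch$. Also $(\nabla p,\bfv-\nabla p)=(\Pi p-p,f)=O(h)$. Hence
\[
(T_{h,s}f,f)\le\|\bfv\|_0^2+\overline c\|\bfv-\Pi\bfv\|_0^2\le(Tf,f)+Ch.
\]

Now let $f$ be a normalized eigenfunction of $T$ for the eigenvalue $1/\lambda$, with $\kappa_j(f)\ne0$. Every competitor in~\eqref{eq:Th} has the form $\bfv=\bfv_f+\bfz$ with $\bfz\in\Kh$. With the notation of Proposition~\ref{pr:T},
\begin{equation}\label{eq:s1}
\|\Pi\bfv\|_0^2=(T_hf,f)+\|(I-P)\bfr_f+\Pi\bfz\|_0^2\ge(Tf,f)+\tfrac12\|\Pi\bfz\|_0^2-Ch^2.
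\end{equation}
Let $E$ be the element with vertices $0$, $a_0$, $a_0+a_1$, $a_1$. It has an edge on $\partial\Omega$, so $\|\bfz\|_{0,E}\le C\|\Pi\bfz\|_{0,E}$ by~\eqref{eq:local}. On $E$ we have
\[
\bfv_f=\kappa_j(f)\Curl_h\im Z+(\nabla Tf_{\mathrm{reg}})^I.
\]
The last field differs from its mean by $O(h)$ in $L^2(E)$. The sum of the outward fluxes through two opposite edges of $E$ vanishes for constant fields. For $\Curl_h\im Z$ it has modulus at least $ch^\alpha$, by Lemma~\ref{le:Z}(d). Therefore
\begin{equation}\label{eq:s2}
\|\bfv-\Pi\bfv\|_{0,E}+C\|\Pi\bfz\|_0\ge c|\kappa_j(f)|h^\alpha-Ch.
\end{equation}
Since $\alpha<1$, \eqref{eq:s1} and~\eqref{eq:s2} give $b_{h,s}(\bfv,\bfv)\ge(Tf,f)+ch^{2\alpha}$ for small $h$, uniformly in $\bfz$. Thus $((T_{h,s}-T)f,f)\ge ch^{2\alpha}$, and the estimate follows from Lemma~\ref{le:pert}.

Finally, $\kappa_j$ is a non-zero bounded functional on $L^2_0$. It cannot vanish on all the eigenfunctions, because they form a basis.
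\end{proof}

\section{Comparison with numerical experiments}\label{sec:num}

We report no new computations, since those of~\cite[Section~7.2]{ABDG} on the L-shaped domain already test the theory. On squares without stabilization, four refinements reduce the relative error of $\lambda_1$ from $7.32\cdot10^{-5}$ to $2.88\cdot10^{-7}$. The ratio is $254$, against the value $4^4=256$ expected from Theorems~\ref{th:tensor} and~\ref{th:polygon}. With stabilization parameter $0.1$ the observed rates are $0.56$, $1.00$ and $1.15$, and Theorem~\ref{th:stab} shows that the order cannot exceed $4/3$. On triangles the observed rate is $1.34$ even without stabilization, which indicates that the shape of the elements near the corner matters. Theorem~\ref{th:polygon} also proves the second order seen in~\cite[Section~7.1]{ABDG} on rectangles and trapezoids.

\section{Conclusion}

For the lowest order acoustic VEM, on the meshes considered here, dropping the stabilization improves the order of convergence. The non-stabilized eigenvalues converge with order two regardless of reentrant corners and edges. On a non-convex polygon no admissible stabilization achieves this for all eigenvalues. In three dimensions our proof is confined to tensor product meshes. We leave open the case of general polyhedra, and the analogous question for the three-dimensional Maxwell eigenproblem.

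\end{document}
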